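\documentclass{amsart}
\usepackage{a4wide,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\hh}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\ee}{\mathcal E}
\newcommand{\dd}{\mathcal D}
\newcommand{\ww}{\mathcal W}
\newcommand{\mm}{\mathcal M}
\newcommand{\is}[2]{\langle #1,#2\rangle}

\title[Concave operators, multipliers and reflexivity]{Concave operators. Their multipliers, reflexivity and a non-reflexive $2$-isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study reflexivity of concave ($2$-hyperexpansive) Hilbert space operators. We show that a $2$-isometry need not be reflexive, so the theorem of Deddens on isometries does not extend to this class. The example has two-dimensional cokernel and is an arbitrarily small trace class perturbation of an isometry. We prove that the weakly closed algebra generated by an analytic concave operator is the algebra of its scalar multipliers. We also prove that a concave operator $T$ is reflexive if its unitary part is absolutely continuous, if $\dim\ker T^*\le 1$, or if $T^*T-I$ has finite rank, and that $T\oplus T$ is always reflexive.
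\end{abstract}
\maketitle

\section{Introduction}
We study the problem of whether a concave operator is reflexive. The class of concave operators contains all completely hyperexpansive operators (see \cite{ath}), and these include all $2$-isometries (see \cite{as,r91}), the Dirichlet shift being the basic example. Normal operators, isometries and subnormal operators are reflexive by the theorems of Sarason \cite{sar}, Deddens \cite{ded}, and Olin and Thomson \cite{ot}. Podder and Pradhan \cite{pp} took up the corresponding problem for hyperexpansions. They proved that cyclic completely hyperexpansive operators are reflexive, treated some finitely multicyclic ones, and showed that the Cauchy dual of every concave operator is reflexive. They also observed that an $m$-isometry with $m>2$ may fail to be reflexive. Their results leave open whether every $2$-isometry, or more generally every concave operator, is reflexive.

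We solve this problem in the negative. We construct a non-reflexive $2$-isometry $T$ such that $\dim\ker T^*=2$ and $T^*T-I$ has arbitrarily small trace (see Theorem \ref{main}). It is the orthogonal sum of the identity on $\C$ and the shift on a Dirichlet-type space of $\C^2$-valued functions. Before that, we prove positive results which show that the example is minimal in several respects. Every analytic concave operator is reflexive (see Theorem \ref{approx}). So is every concave operator whose unitary part is absolutely continuous, whose cokernel is at most one-dimensional, or for which $T^*T-I$ has finite rank. Moreover, $T\oplus T$ is reflexive for every concave $T$ (see Theorem \ref{positive}). In particular, the theorem of \cite{pp} on cyclic operators holds for all concave operators.

Several of our tools have predecessors. Fej\'er means were used to identify the weakly closed algebra of a shift with its multiplier algebra in \cite{shi} for classical weighted shifts and in \cite{bdpp} for weighted shifts on directed trees. The bound for these means comes there from rotation invariance, which concave operators lack. We obtain it by a summation by parts related to the one used in \cite{mr} for scalar Dirichlet spaces. The space in our example is of the type introduced in \cite{r91} and, for vector-valued functions, in \cite{olo}. Propositions \ref{pair} and \ref{single} are matrix counterparts of the two halves of the criterion of \cite{eek} for a boundary point to have zero capacity. That adding a scalar summand can destroy reflexivity of a general operator was discovered in \cite{lw}.

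\section{Preliminaries}
We write $\D$ for the open unit disc, $\T$ for the unit circle, and $dA$ and $dm$ for the normalized Lebesgue measures on them. The letter $p$ always stands for a complex polynomial, and $\|p\|_\infty=\max_\T|p|$. The backward shift of power series is denoted by $B$, that is, $Bg=(g-g(0))/z$. The notation $a\lesssim b$ means that $a\le cb$ with a constant $c$ independent of the running indices, points and polynomials; $a\asymp b$ means that $a\lesssim b\lesssim a$. Hilbert spaces are complex and separable, and operators are bounded. The norm of the Hardy space $H^2(\kk)$ of $\kk$-valued functions is denoted by $\|\cdot\|_2$. Recall that
\begin{equation}\label{point}
\|g(z)\|^2\le \|g\|_2^2/(1-|z|),\quad g\in H^2(\kk),\ z\in\D.
\end{equation}

Let $T$ be an operator on $\hh$. By $\ww(T)$ we denote the closure of the polynomials in $T$ in the weak (equivalently, strong) operator topology. By $[x]$ we denote the smallest closed $T$-invariant subspace containing $x$. The algebra $\Alg\Lat T$ consists of all operators $A$ such that $Ax\in[x]$ for every $x\in\hh$. It contains $\ww(T)$, and $T$ is \emph{reflexive} if the two are equal. We call $T$ \emph{elementary} if for any $x_1,y_1,\dots,x_n,y_n\in\hh$ there are $x,y\in\hh$ such that
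\[
\sum_{i=1}^n\is{p(T)x_i}{y_i}=\is{p(T)x}{y}\quad\text{for all } p.
\]

The operator $T$ is \emph{concave} if $\|T^2x\|^2-2\|Tx\|^2+\|x\|^2\le0$ for all $x\in\hh$, and it is a \emph{$2$-isometry} if equality always holds. If $T$ is concave, then $n\mapsto\|T^nx\|^2$ is a nonnegative concave sequence. Hence it is nondecreasing and grows at most linearly, so $T^*T\ge I$ and the spectrum of $T$ lies in $\overline\D$. We say that $T$ is \emph{analytic} if $\bigcap_nT^n\hh=\{0\}$. The following Wold-type decomposition is taken from \cite[Theorem 3.6]{s01}; its analytic case goes back to \cite{r88}.

\begin{thm}\label{wold}
Every concave operator $T$ is an orthogonal sum $U\oplus T_0$ of a unitary operator $U$ and an analytic concave operator $T_0$. The space of $T_0$ is the closed linear span of the subspaces $T^n\ker T^*$, $n\ge0$.
\end{thm}

We call $U$ the \emph{unitary part} and $T_0$ the \emph{analytic part} of $T$.

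Given a superharmonic function $w\colon\D\to[0,\infty)$, let $\dd_w$ be the space of all $f\in H^2$ with
\[
\|f\|_w^2=\|f\|_2^2+\int_\D|f'|^2w\,dA<\infty .
\]
We need three facts about it. Polynomials are dense in $\dd_w$ (see \cite{ale} or \cite[Theorem 1.6]{mr}). The reproducing kernel of $\dd_w$ is a normalized complete Nevanlinna--Pick kernel (see \cite{s02}). In a space with such a kernel, every sequence $(f_i)$ with $\sum_i\|f_i\|^2<\infty$ has the form $f_i=\varphi_iF$, where $F$ belongs to the space and $(\varphi_i)$ is a contractive column multiplier (see \cite[Theorem 1.1]{jm}). The last two facts give the following lemma.

\begin{lem}\label{pick}
Let $f_1,g_1,\dots,f_n,g_n\in\dd_w$ and $\omega\in L^1(m)$. Then there are $F,G\in\dd_w$ such that $\sum_{i=1}^n\is{pf_i}{g_i}+\int_\T p\,\omega\,dm=\is{pF}{G}$ for all $p$.
\end{lem}
\begin{proof}
The map $\ell^1(\D)\to L^1(m)$ which sends the unit vector at $\lambda$ to the Poisson kernel at $\lambda$ has an isometric adjoint, so it is onto (cf.\ \cite{bon}). Hence $\int p\,\omega\,dm=\sum_jc_jp(\lambda_j)$ with $\lambda_j\in\D$ and $\sum_j|c_j|<\infty$. We have $p(\lambda)=\is{pu_\lambda}{u_\lambda}$, where $u_\lambda$ is the normalized reproducing kernel at $\lambda$. Thus the functional in question equals $\sum_{i=1}^\infty\is{pf_i}{g_i}$ for some square summable sequences $(f_i)$ and $(g_i)$. Writing $f_i=\varphi_iF$ as above, we get $\sum_i\|pf_i\|_w^2\le\|pF\|_w^2$. The Riesz representation theorem now provides $G$.
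\end{proof}

\section{Polynomial approximation}
In this section we describe $\ww(T)$ under the following assumption:
\begin{equation}\label{st}\tag{$\dag$}
\text{$T$ is an analytic concave operator on $\hh\ne\{0\}$, and $\ee=\ker T^*$.}
\end{equation}
Set $L=(T^*T)^{-1}T^*$, $P=I-TL$ and $J=(T^*T-I)^{1/2}$. Then $LT=I$, $L\ee=\{0\}$, and $P$ is the orthogonal projection onto $\ee$. Concavity says that $\|JTx\|\le\|Jx\|$, so there is a contraction $C$ on $\hh$ with $CJ=JT$. For $x\in\hh$ and $p=\sum_n p_nz^n$ we put
\[
\hat x(z)=\sum_{n\ge0}z^nPL^nx,\qquad \tilde x(z)=\sum_{n\ge0}z^nJL^{n+1}x,\qquad h_{p,x}(z)=\sum_{a,b\ge0}p_{a+b+1}z^aC^bJx .
\]

\begin{lem}\label{model}
Let $T$ satisfy \eqref{st}. Then the following statements are true:
\begin{enumerate}
\item[(i)] $\|x\|^2=\|\hat x\|_2^2+\|\tilde x\|_2^2$ for $x\in\hh$, and the map $x\mapsto\hat x$ is injective,
\item[(ii)] $(Lx)^\wedge=B\hat x$ for $x\in\hh$, while $\hat e\equiv e$ and $\tilde e=0$ for $e\in\ee$,
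\item[(iii)] $(p(T)x)^\wedge=p\hat x$ and $(p(T)x)^\sim=p\tilde x+h_{p,x}$ for $x\in\hh$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $\|x\|^2=\|Px\|^2+\|TLx\|^2=\|Px\|^2+\|JLx\|^2+\|Lx\|^2$. In particular, $L$ is a contraction. Since $L^N$ vanishes on $T^n\ee$ for $N>n$, Theorem \ref{wold} shows that $L^N\to0$ strongly. Iterating the identity, we get the formula for $\|x\|^2$. If $\hat x=0$, then $L^nx=TL^{n+1}x$ for all $n$. Hence $x=T^nL^nx$ for all $n$, and so $x=0$.

(ii) This is immediate from the definitions.

(iii) Since $PT=0$ and $LT=I$, we have $(Tx)^\wedge=z\hat x$ and $(Tx)^\sim=Jx+z\tilde x$. Induction and $JT=CJ$ give the claim for monomials, which suffices.
\end{proof}

Lemma \ref{model} yields two estimates:
\begin{equation}\label{two}
\|p(T)x\|\le\|p\|_\infty\|x\|+\|h_{p,x}\|_2,\qquad \|h_{p,x}\|_2\le\|p(T)x\|+\|p\tilde x\|_2 .
\end{equation}

Let $\mm(T)$ be the algebra of \emph{scalar multipliers} of $T$. It consists of the operators $A$ on $\hh$ for which there is $\varphi\colon\D\to\C$, called the \emph{symbol} of $A$, such that $(Ax)^\wedge=\varphi\hat x$ for all $x\in\hh$. Taking $x\in\ee$ we see that $\varphi$ is analytic. For $\lambda\in\D$ and $e\in\ee$ define $k_{\lambda,e}\in\hh$ by $\is{x}{k_{\lambda,e}}=\is{\hat x(\lambda)}{e}$. These vectors are nonzero for $e\neq0$, and their linear span is dense in $\hh$ by Lemma \ref{model}(i). Since $A^*k_{\lambda,e}=\overline{\varphi(\lambda)}k_{\lambda,e}$, we have $\sup_\D|\varphi|\le\|A\|$.

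\begin{prop}\label{fejer}
Let $T$ satisfy \eqref{st}, and let $A\in\mm(T)$ have symbol $\varphi=\sum_n\varphi_nz^n$. Set $\sigma_N=\sum_{n<N}(1-n/N)\varphi_nz^n$. Then $\|\sigma_N(T)\|\le5\|A\|$, and $\sigma_N(T)\to A$ in the weak operator topology.
\end{prop}
\begin{proof}
Fix $x\in\hh$. For $n\ge1$ put
\[
x_n=L^nAx-\sum_{j<n}\varphi_jL^{n-j}x,\qquad \xi_n=Jx_n .
\]
Since $\varphi=\sum_{j<n}\varphi_jz^j+z^nB^n\varphi$, Lemma \ref{model}(ii) gives $\hat x_n=(B^n\varphi)\hat x$. By the injectivity of $x\mapsto \hat x$ we get $x_n=\varphi_nx+Tx_{n+1}$, and hence
\begin{equation}\label{rec}
\varphi_nJx=\xi_n-C\xi_{n+1},\quad n\ge1 .
\end{equation}
Comparing coefficients we see that $\sum_{n\ge0}z^n\xi_{n+1}=(Ax)^\sim-\varphi\tilde x$. Therefore the number $s=(\sum_{n\ge1}\|\xi_n\|^2)^{1/2}$ is at most $2\|A\|\|x\|$.

Let $\mu_l=\max(1-l/N,0)$. The coefficient of $z^{n-1}$ in $h_{\sigma_N,x}$ vanishes for $n\ge N$. For $1\le n<N$ it equals, by \eqref{rec},
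\[
\sum_{l\ge n}\mu_lC^{l-n}(\xi_l-C\xi_{l+1})=\mu_n\xi_n-\frac1N\sum_{l=n+1}^NC^{l-n}\xi_l .
\]
The last term has norm at most $N^{-1/2}s$. Thus $\|h_{\sigma_N,x}\|_2\le2s\le4\|A\|\|x\|$. The Fej\'er kernel is nonnegative, so $\|\sigma_N\|_\infty\le\sup_\D|\varphi|\le\|A\|$. Now \eqref{two} gives $\|\sigma_N(T)\|\le5\|A\|$. Finally, $\is{\sigma_N(T)x}{k_{\lambda,e}}\to\is{Ax}{k_{\lambda,e}}$ for all $\lambda$ and $e$, which together with this bound proves the convergence.
\end{proof}

\begin{thm}\label{approx}
Suppose $T$ is an analytic concave operator on a nonzero Hilbert space. Then $\ww(T)=\mm(T)=\Alg\Lat T$. In particular, $T$ is reflexive.
\end{thm}
\begin{proof}
By Proposition \ref{fejer}, $\mm(T)\subseteq\ww(T)\subseteq\Alg\Lat T$. Let $A\in\Alg\Lat T$ and $\lambda\in\D$. The vectors $k_{\lambda,e}$, $e\in\ee$, form a linear space of eigenvectors of $T^*$. Each of them spans a line invariant for $T^*$, hence for $A^*$. So $A^*$ acts on this space as a scalar, which we denote by $\overline{\varphi(\lambda)}$. This means that $(Ax)^\wedge(\lambda)=\varphi(\lambda)\hat x(\lambda)$ for all $x\in\hh$. Thus $A\in\mm(T)$.
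\end{proof}

\section{Reflexivity}
We now allow a unitary part. It turns out that only its singular part can obstruct reflexivity.

\begin{prop}\label{structure}
Let $T=U\oplus T_0$ be as in Theorem \ref{wold}, with $T_0$ acting on a nonzero space. Then every $A\in\Alg\Lat T$ can be written as $A=A_1+(\psi(U)\oplus0)$, where $A_1\in\ww(T)$, $\psi$ is a bounded Borel function, and $\psi(U)$ vanishes on the absolutely continuous subspace of $U$.
\end{prop}
\begin{proof}
Both summands are invariant for $T$, so $A=A_u\oplus A_0$ with $A_u\in\Alg\Lat U$ and $A_0\in\Alg\Lat T_0$. The operator $A_u$ commutes with every projection commuting with $U$. Hence it is a bounded Borel function of $U$. By Theorem \ref{approx}, $A_0\in\mm(T_0)$. Let $\sigma_N$ be the Fej\'er means of its symbol. By Proposition \ref{fejer} the sequence $\sigma_N(T)$ is bounded, and any of its weak cluster points has the form $A_1=\psi_1(U)\oplus A_0\in\ww(T)$. Therefore $A-A_1=\psi(U)\oplus0$, and this operator lies in $\Alg\Lat T$.

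Let $u$ belong to the absolutely continuous subspace of $U$, and let $e\in\ker T_0^*$ be a unit vector. There are polynomials $q_n$ such that $q_n(U)u\to\psi(U)u$ and $q_n(T_0)e\to0$. By Lemma \ref{model}, $\|q_n\|_2\le\|q_n(T_0)e\|\to0$. A subsequence of $(q_n)$ tends to $0$ $m$-a.e., hence a.e.\ with respect to the spectral measure of $u$. Thus $\psi(U)u=0$.
\end{proof}

The next lemma uses a standard argument (cf.\ \cite{hn}).

\begin{lem}\label{elref}
In the setting of Proposition \ref{structure}, if $T_0$ is elementary, then $T$ is reflexive.
\end{lem}
\begin{proof}
It suffices to show that any $A=\psi(U)\oplus0\in\Alg\Lat T$ belongs to $\ww(T)$. Suppose that $\sum_{i=1}^n\is{p(T)(u_i\oplus x_i)}{v_i\oplus y_i}=0$ for all $p$. By the Hahn--Banach theorem we have to check that $\sum_i\is{\psi(U)u_i}{v_i}=0$. By the spectral theorem there are $u,v$ such that $\sum_i\is{\chi(U)u_i}{v_i}=\is{\chi(U)u}{v}$ for all bounded Borel $\chi$. (Take the density of the measure on the left with respect to the spectral measure of a vector of maximal type, and write it as a product of two $L^2$-functions.) Choose $x,y$ with $\sum_i\is{p(T_0)x_i}{y_i}=\is{p(T_0)x}{y}$ for all $p$. Then $v\oplus y$ is orthogonal to $[u\oplus x]$, hence to $A(u\oplus x)$. This gives $\is{\psi(U)u}{v}=0$, as required.
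\end{proof}

To find elementary operators we compare $\|h_{p,x}\|_2$ with a weighted Dirichlet integral. Under \eqref{st}, set
\[
w_x(z)=(1-|z|^2)\|J(I-\bar zT)^{-1}x\|^2=(1-|z|^2)\|(I-\bar zC)^{-1}Jx\|^2,\quad z\in\D,\ x\in\hh .
\]
Note that $w_x>0$ on $\D$ unless $Jx=0$. For $2$-isometries the comparison is in fact an equality, which goes back to \cite{rs}; see \cite{ale} for the completely hyperexpansive case.

\begin{lem}\label{area}
Let $T$ satisfy \eqref{st} and let $x\in\hh$. Then $w_x$ is superharmonic, and
\[
\tfrac15\|h_{p,x}\|_2\le\Big(\int_\D|p'|^2w_x\,dA\Big)^{1/2}\le3\|h_{p,x}\|_2\quad\text{for all }p .
\]
\end{lem}
\begin{proof}
Write $\xi=Jx$, $h=h_{p,x}$ and $R(z)=(I-\bar zC)^{-1}$. Substituting $\xi=(I-\bar zC)R(z)\xi$ we get
\[
w_x(z)=\re\is{(I+\bar zC)R(z)\xi}{\xi}-\|\bar z(I-C^*C)^{1/2}R(z)\xi\|^2 .
\]
The first term is harmonic and the subtracted one is subharmonic. Hence $w_x$ is superharmonic.

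For a vector-valued analytic function $g=\sum_ng_nz^n$ put
\[
\|g\|_*^2=\int_\D\|g(z)\|^2(1-|z|^2)\,dA=\sum_n\frac{\|g_n\|^2}{(n+1)(n+2)} .
\]
For every contraction $S$ we have
\begin{equation}\label{hardy}
\|g\|_*\le\|g\|_2,\qquad\|g'\|_*\le\|g\|_2,\qquad\|(I-zS)^{-1}g\|_*\le2\|g\|_2 .
\end{equation}
The last estimate is Hardy's inequality, because the $n$th coefficient of $(I-zS)^{-1}g$ has norm at most $\sum_{j\le n}\|g_j\|$.

Differentiating $(z-C)h(z)=p(z)\xi-p(C)\xi$, we obtain
\[
p'(z)R(z)\xi=R(z)h(z)+R(z)(z-C)h'(z).
\]
Let $V$ be a unitary dilation of $C$. The operator $R(z)(z-C)$ is a compression of the unitary operator $(I-\bar zV)^{-1}(z-V)$, so it is a contraction. Since $V$ is normal, we also have
\[
\|R(z)h(z)\|\le\|(I-\bar zV)^{-1}h(z)\|=\|(I-zV^*)^{-1}h(z)\| .
\]
The second inequality of the lemma now follows from \eqref{hardy}.

For the first one, let $g$ be an $\hh$-valued polynomial and let $u=(I-zC^*)^{-1}g=\sum_nu_nz^n$. Then $2u+zu'=R(z)^*v$, where $v=2g+zg'+zC^*u$. By \eqref{hardy}, $\|v\|_*\le5\|g\|_2$. Integrating in polar coordinates we get
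\begin{align*}
\is{h}{g}_{H^2}=\sum_np_{n+1}\is{\xi}{u_n}&=\int_\D p'(z)\is{\xi}{2u(z)+zu'(z)}(1-|z|^2)\,dA\\
&=\int_\D p'(z)\is{R(z)\xi}{v(z)}(1-|z|^2)\,dA .
\end{align*}
Hence $|\is{h}{g}_{H^2}|\le5\|g\|_2(\int_\D|p'|^2w_x\,dA)^{1/2}$. Take $g=h$.
\end{proof}

\begin{lem}\label{one}
Let $T$ satisfy \eqref{st} with $\dim\ee=1$. Then every functional of the form $p\mapsto\sum_{i=1}^n\is{p(T)x_i}{y_i}+\int_\T p\,\omega\,dm$, where $\omega\in L^1(m)$, equals $p\mapsto\is{p(T)x}{y}$ for some $x,y\in\hh$.
\end{lem}
\begin{proof}
Let $e\in\ee$ be a unit vector and let $w=w_e$. By Lemmas \ref{model} and \ref{area},
\[
\|p(T)e\|^2=\|p\|_2^2+\|h_{p,e}\|_2^2\asymp\|p\|_w^2 .
\]
Polynomials are dense in $\dd_w$, and $[e]=\hh$ by Theorem \ref{wold}. Hence $T$ is similar to multiplication by $z$ on $\dd_w$, and Lemma \ref{pick} applies.
\end{proof}

\begin{prop}\label{elem}
Let $T$ satisfy \eqref{st}. Then $T$ is elementary in each of the following cases:
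\begin{enumerate}
\item[(a)] $\dim\ee=1$,
\item[(b)] $T^*T-I$ has finite rank,
\item[(c)] $T=S\oplus S$ for some operator $S$.
\end{enumerate}
\end{prop}
\begin{proof}
Case (a) is contained in Lemma \ref{one}, so assume (b) or (c). Let $\ell(p)=\sum_{i=1}^n\is{p(T)x_i}{y_i}$ and $w=\sum_iw_{x_i}$. By Lemma \ref{model},
\[
\ell(p)=\int_\T p\,\omega\,dm+\ell_1(p),\qquad \ell_1(p)=\sum_i\is{h_{p,x_i}}{\tilde y_i}_{H^2},
\]
with some $\omega\in L^1(m)$. By Lemma \ref{area} and the Riesz theorem, $\ell_1(p)=\int_\D p'g\,w\,dA$ with some $g\in L^2(w\,dA)$. We claim that there is $x\neq0$ such that
\begin{equation}\label{dom}
|\ell_1(p)|^2\lesssim\int_\D|p'|^2w_x\,dA .
\end{equation}
This is trivial if $w\equiv0$, so we may assume that $w>0$ on $\D$.

In case (b) the range of $J$ is finite-dimensional and invariant for $C$. It is an orthogonal sum of eigenspaces of $C$ with unimodular eigenvalues $\lambda$, and of an invariant subspace on which $C$ has spectral radius less than $1$. If $P_\lambda$ and $P_0$ are the corresponding projections, then
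\[
w_x(z)\asymp(1-|z|^2)\Big(\sum_\lambda\frac{\|P_\lambda Jx\|^2}{|1-\bar z\lambda|^2}+\|P_0Jx\|^2\Big).
\]
Choose $x$ so that $Jx$ has a nonzero component in each nonzero summand. Then $w\lesssim w_x$, and \eqref{dom} follows.

In case (c) write $x_i=s_{2i-1}\oplus s_{2i}$. Let $\gamma_l,\gamma_l'$, $1\le l\le 2n$, be independent standard complex Gaussian variables, and put $x=\sum_l\gamma_ls_l\oplus\sum_l\gamma_l's_l$. Then $Jx\neq0$ almost surely. For fixed $z$ we have $w_x(z)=\Phi(\gamma)+\Phi(\gamma')$, where $\Phi$ is a positive semidefinite Hermitian form on $\C^{2n}$ with trace $w(z)$. Diagonalizing $\Phi$, we see that $w_x(z)/w(z)$ is distributed as a convex combination of the variables $|\gamma_l|^2+|\gamma_l'|^2$. Each of them has density $te^{-t}$, so its reciprocal has mean $1$. By the convexity of $1/t$, the mean of $w(z)/w_x(z)$ is at most $1$. Hence $\int_\D|g|^2w^2/w_x\,dA<\infty$ almost surely. For such an $x$, the Cauchy--Schwarz inequality gives \eqref{dom}.

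By \eqref{dom}, Lemma \ref{area} and \eqref{two}, we have $|\ell_1(p)|\lesssim\|p(T)x\|+\|p\tilde x\|_2$. So there are $y\in[x]$ and $G\in H^2(\hh)$ such that $\ell_1(p)=\is{p(T)x}{y}+\is{p\tilde x}{G}_{H^2}$. Thus $\ell(p)=\is{p(T)x}{y}+\int_\T p\,\omega_1\,dm$ with $\omega_1\in L^1(m)$. The restriction of $T$ to $[x]$ is analytic, concave and cyclic, so its cokernel is one-dimensional. It remains to apply Lemma \ref{one} to this restriction.
\end{proof}

\begin{thm}\label{positive}
Suppose $T$ is a concave operator. Then $\Alg\Lat T$ is commutative and $T\oplus T$ is reflexive. The operator $T$ itself is reflexive if any of the following conditions holds:
\begin{enumerate}
\item[(a)] the unitary part of $T$ is absolutely continuous,
\item[(b)] $\dim\ker T^*\le1$ (in particular, if $T$ is cyclic),
\item[(c)] $T^*T-I$ has finite rank.
\end{enumerate}
\end{thm}
\begin{proof}
If $T$ is unitary, all the claims follow from \cite{sar}. Otherwise $T=U\oplus T_0$ is as in Proposition \ref{structure}, which gives the commutativity and case (a). Cases (b) and (c) follow from Lemma \ref{elref} and Proposition \ref{elem} applied to $T_0$. The analytic part of $T\oplus T$ is $T_0\oplus T_0$, so the same two results show that $T\oplus T$ is reflexive.
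\end{proof}

\section{Matrix weights}
In this section we construct the weights for our example. The construction rests on the following observation. If $Q$ is a uniformly distributed rank one projection on $\C^2$, then the mean of $1/(\|Qu\|^2+\delta)$ is $\log(1+1/\delta)$ for every unit vector $u$. On the other hand, $\|Qe_1\|^2+\|Qe_2\|^2=1$ for the standard basis $e_1,e_2$. Thus a single vector loses a logarithm in comparison with a pair of vectors. We accumulate this loss over infinitely many intervals.

\begin{lem}\label{cont}
There is a continuous function $\Omega$ from $[0,\infty)$ to the positive definite $2\times2$ matrices with the following properties:
\begin{enumerate}
\item[(i)] if $y\colon[0,\infty)\to\C^2$ is continuous, piecewise linear and $\int_0^\infty\is{\Omega y'}{y'}\,d\tau<\infty$, then
\[
\int_0^\infty\frac{d\tau}{1+\is{\Omega y}{y}}=\infty,
\]
\item[(ii)] there are continuous, piecewise linear, nondecreasing functions $\phi_1,\phi_2$ with $\phi_\nu(0)=1$ such that
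\[
\int_0^\infty\big(\Omega_{11}\phi_1'^{\,2}+\Omega_{22}\phi_2'^{\,2}\big)\,d\tau<\infty,\qquad\int_0^\infty\frac{d\tau}{\Omega_{11}\phi_1^2+\Omega_{22}\phi_2^2}<\infty .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Lambda(\tau)=(\tau+3)^2\log^3(\tau+3)$ and $\Lambda_k=\Lambda(4k)$ for integers $k\ge0$. Then $\Lambda(\tau)\asymp\Lambda_k$ on $[4k,4k+4]$, and
\begin{equation}\label{series}
\sum_k\Lambda_k^{-1/2}<\infty,\qquad\sum_k\Big(\frac{\log\Lambda_k}{\Lambda_k}\Big)^{1/2}=\infty .
\end{equation}
Put $G_k=[4k,4k+1]$ and $S_k=[4k+2,4k+3]$. We first define a continuous function $Q$ on $[0,\infty)$ whose values are rank one orthogonal projections on $\C^2$. On $G_k$ it is the projection onto $\C e_1$ if $k$ is even, and onto $\C e_2$ if $k$ is odd. On $S_k$ we require that
\begin{equation}\label{sweep}
\int_{S_k}\frac{d\tau}{\|Q(\tau)u\|^2+\Lambda_k^{-1/2}}\ge\frac14\log\Lambda_k\quad\text{for every unit vector }u\in\C^2 .
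\end{equation}
To achieve this, let $Q(4k+2+s)$, $s\in[0,1]$, be the projection onto the line spanned by $(\sqrt s,\sqrt{1-s}\,e^{ins})$, with $n$ large. As $n\to\infty$, the distribution of $(s,e^{ins})$ tends weakly to $ds\times dm$. Under $ds\times dm$ the line spanned by $(\sqrt s,\sqrt{1-s}\,\zeta)$ has the unitarily invariant distribution, so $\|Qu\|^2$ is uniformly distributed on $[0,1]$. Hence the integral in \eqref{sweep} tends to $\log(1+\Lambda_k^{1/2})$. The convergence is uniform in $u$ by equicontinuity, so \eqref{sweep} holds for large $n$. On the remaining intervals we extend $Q$ continuously in any way.

Next, choose a continuous function $b\ge1$ such that $b=1$ on each $G_k$ and $b=\Lambda^{1/2}$ on each $S_k$. Set
\[
\Omega(\tau)=e^{-\tau}\big(\Lambda(\tau)Q(\tau)+b(\tau)I\big).
\]

(i) Since $\Omega\ge e^{-\tau}I$, the function $e^{-\tau/2}y'$ is square integrable. By Young's inequality so is
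\[
e^{-\tau/2}y(\tau)=e^{-\tau/2}y(0)+\int_0^\tau e^{-(\tau-s)/2}\,e^{-s/2}y'(s)\,ds .
\]
Let $s_k$ be a point of $S_k$ at which $\|y\|$ is minimal, and write $y(s_k)=\|y(s_k)\|u_k$ with $\|u_k\|=1$. The numbers
\[
\varepsilon_k^2=e^{-4k}\|y(s_k)\|^2+\int_{S_k}\is{\Omega y'}{y'}\,d\tau+\Lambda_k^{-1/2}
\]
then satisfy $\sum_k\varepsilon_k^2<\infty$. On $S_k$ we have $\Omega\ge e^{-4k-3}\Lambda_k^{1/2}I$, and therefore $\|y(\tau)-y(s_k)\|^2\lesssim e^{4k}\Lambda_k^{-1/2}\varepsilon_k^2$. Consequently,
\[
\|Q(\tau)y(\tau)\|^2\lesssim e^{4k}\varepsilon_k^2\big(\|Q(\tau)u_k\|^2+\Lambda_k^{-1/2}\big),\qquad\|y(\tau)\|^2\lesssim e^{4k}\varepsilon_k^2,\quad\tau\in S_k .
\]
Since also $1\le\Lambda_k^{1/2}\varepsilon_k^2$, we get
\[
1+\is{\Omega(\tau)y(\tau)}{y(\tau)}\lesssim\Lambda_k\varepsilon_k^2\big(\|Q(\tau)u_k\|^2+\Lambda_k^{-1/2}\big),\quad\tau\in S_k .
\]
By \eqref{sweep}, the integral in (i) is at least a positive constant times $\sum_k\log\Lambda_k/(\Lambda_k\varepsilon_k^2)$. This series diverges, by the Cauchy--Schwarz inequality and the second part of \eqref{series}.

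(ii) Let $\rho_k=e^{2k}\Lambda_k^{-1/4}$ and $\phi_\nu(0)=1$. We let $\phi_\nu$ increase linearly by $\rho_k$ on each $G_k$ on which $Qe_\nu=0$, and keep it constant elsewhere. On such a $G_k$ we have $\Omega_{\nu\nu}=e^{-\tau}$. So the first integral in (ii) is at most $\sum_ke^{-4k}\rho_k^2=\sum_k\Lambda_k^{-1/2}<\infty$. If $k\ge2$ and $\tau\in[4k,4k+4]$, then both $\phi_1(\tau)$ and $\phi_2(\tau)$ are at least $\min(\rho_{k-1},\rho_{k-2})\ge e^{-4}\rho_k$. Moreover, $\tr\Omega(\tau)\ge e^{-4k-4}\Lambda_k$. Hence $\Omega_{11}\phi_1^2+\Omega_{22}\phi_2^2\gtrsim\Lambda_k^{1/2}$ on this interval, and the second integral converges too.
\end{proof}

A sufficiently fine discretization turns $\Omega$ into a slowly varying sequence.

\begin{lem}\label{disc}
There are positive definite $2\times2$ matrices $W_j$, $j\ge0$, with $\|W_0\|$ as small as we wish, such that
\begin{equation}\label{harnack}
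\tfrac23W_j\le W_{j+1}\le\tfrac32W_j,\quad j\ge0,
\end{equation}
and the following statements are true:
\begin{enumerate}
\item[(i)] if $y_j\in\C^2$ and $\sum_j\|W_j^{1/2}(y_{j+1}-y_j)\|^2<\infty$, then $\sum_j(1+\|W_j^{1/2}y_j\|^2)^{-1}=\infty$,
\item[(ii)] there are numbers $\alpha_{\nu,j}\ge0$, where $\nu=1,2$ and $j\ge0$, with $\alpha_{\nu,0}=1$ and
\[
\sum_j\sum_\nu(W_j)_{\nu\nu}\alpha_{\nu,j}^2<\infty,\qquad\sum_j\Big(\sum_\nu(W_j)_{\nu\nu}(\alpha_{\nu,0}+\dots+\alpha_{\nu,j})^2\Big)^{-1}<\infty .
\]
\end{enumerate}
\end{lem}
\begin{proof}
These properties are unaffected when all $W_j$ are multiplied by the same positive number, so we may disregard the size of $W_0$. By uniform continuity on compact intervals, there is a nonincreasing function $\delta\colon[0,\infty)\to(0,1]$ such that $\Omega(s)\le\frac{11}{10}\Omega(s')$ whenever $s,s'\in[\tau,\tau+\delta(\tau)]$. The function
\[
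d(\tau)=\inf_{s\ge0}\big(\delta(s)+\tfrac1{10}|\tau-s|\big)
\]
is $\frac1{10}$-Lipschitz and satisfies $0<d\le\delta$. Put $\tau_0=0$, $d_j=d(\tau_j)$, $\tau_{j+1}=\tau_j+d_j$ and $I_j=[\tau_j,\tau_{j+1}]$. Then $\tau_j\to\infty$ and $|d_{j+1}-d_j|\le d_j/10$. The matrices $W_j=\Omega(\tau_j)/d_j$ satisfy \eqref{harnack}, and $\Omega\asymp d_jW_j\asymp d_jW_{j+1}$ on $I_j$.

(i) Let $y$ be linear on each $I_j$, with $y(\tau_j)=y_j$. Then $\int_{I_j}\is{\Omega y'}{y'}\,d\tau\asymp\|W_j^{1/2}(y_{j+1}-y_j)\|^2$, so Lemma \ref{cont}(i) applies to $y$. Let $K=\sup_j\|W_j^{1/2}(y_{j+1}-y_j)\|$. For $\tau\in I_j$ we have $\|W_j^{1/2}y_j\|\le\|W_j^{1/2}y(\tau)\|+K$. As $d_j\le1$, this yields
\[
d_j\big(1+\|W_j^{1/2}y_j\|^2\big)\lesssim1+\is{\Omega(\tau)y(\tau)}{y(\tau)} .
\]
Hence $\int_{I_j}(1+\is{\Omega y}{y})^{-1}d\tau\lesssim(1+\|W_j^{1/2}y_j\|^2)^{-1}$. Summing over $j$ we get (i).

(ii) Put $\alpha_{\nu,j+1}=\phi_\nu(\tau_{j+1})-\phi_\nu(\tau_j)$. The Cauchy--Schwarz inequality and the monotonicity of $\phi_\nu$ give, respectively,
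\[
(W_{j+1})_{\nu\nu}\alpha_{\nu,j+1}^2\lesssim\int_{I_j}\Omega_{\nu\nu}\phi_\nu'^{\,2}\,d\tau,\qquad\frac1{\sum_\nu(W_{j+1})_{\nu\nu}\phi_\nu(\tau_{j+1})^2}\lesssim\int_{I_j}\frac{d\tau}{\sum_\nu\Omega_{\nu\nu}\phi_\nu^2} .
\]
Now apply Lemma \ref{cont}(ii).
\end{proof}

\section{The counterexample}
In this section we transfer the weights to the unit disc and obtain a non-reflexive $2$-isometry. We fix $W_j$ as in Lemma \ref{disc}, with $\|W_0\|\le1$, and set
\[
t_j=2^{-j},\qquad r_j=1-t_j,\qquad\zeta_j=e^{it_j},\quad j\ge0 .
\]
Suppose that a scalar- or vector-valued $H^2$-function $f$ can be written as $f=a+(z-\zeta_j)g$, with $a$ constant and $g$ in $H^2$. Then $a$ and $g$ are unique, and we denote them by $f(\zeta_j)$ and $\partial_jf$. Let $\dd$ be the space of all $f\in H^2(\C^2)$ such that $\partial_jf$ exists for every $j$ and
\[
\|f\|^2=\|f\|_2^2+\sum_{j\ge0}t_j\|W_j^{1/2}\partial_jf\|_2^2<\infty .
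\]
Since every $W_j$ is invertible, the relation $f=f(\zeta_j)+(z-\zeta_j)\partial_jf$ passes to limits of Cauchy sequences. Thus $\dd$ is a Hilbert space, and it contains the constants. Let $M$ denote multiplication by $z$ on $\dd$.

\begin{lem}\label{shift}
The operator $M$ is an analytic $2$-isometry, $\dim\ker M^*=2$, and $\tr(M^*M-I)\le30\|W_0\|^{1/2}$.
\end{lem}
\begin{proof}
We have $(zf)(\zeta_j)=\zeta_jf(\zeta_j)$ and $\partial_j(zf)=f(\zeta_j)+z\,\partial_jf$. Hence
\begin{equation}\label{defect}
\|zf\|^2=\|f\|^2+\sum_jt_j\|W_j^{1/2}f(\zeta_j)\|^2 .
\end{equation}
Put $m_j=t_j\|W_j\|\le(3/4)^j\|W_0\|$ and $r=1-\sqrt{m_j}$. From $f(\zeta_j)=f(r\zeta_j)+(1-r)\zeta_j\,\partial_jf(r\zeta_j)$ and \eqref{point} we get
\[
t_j\|W_j^{1/2}f(\zeta_j)\|^2\le2\sqrt{m_j}\,\big(\|f\|_2^2+t_j\|W_j^{1/2}\partial_jf\|_2^2\big)\le2\sqrt{m_j}\,\|f\|^2 .
\]
So $M$ is bounded, and $M^*M-I$ is a sum of positive operators, the $j$th of which has rank at most $2$ and norm at most $2\sqrt{m_j}$. This gives the bound for the trace. The sum in \eqref{defect} does not change when $f$ is replaced by $zf$, so $M$ is a $2$-isometry. It is clearly analytic. If $f\in\dd$ and $f(0)=0$, then $Bf=\partial_jf(0)+(z-\zeta_j)B\partial_jf$ for every $j$, and so $Bf\in\dd$. Thus the range of $M$ is $\{f\in\dd\colon f(0)=0\}$, which has codimension $2$.
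\end{proof}

Our test functions are
\[
\kappa_i(z)=\frac{t_i}{1-r_iz},\quad i\ge0 .
\]
They are analytic in a neighbourhood of $\overline\D$, and $\kappa_i(1)=1$. On $\overline\D$ we have $|1-z|\le|1-r_iz|+t_i\le2|1-r_iz|$, and therefore
\begin{equation}\label{kappa}
|\kappa_i(z)|\le\min\Big(1,\frac{2t_i}{|1-z|}\Big),\quad z\in\overline\D .
\end{equation}

\begin{lem}\label{est}
The following estimates hold:
\begin{enumerate}
\item[(i)] for every $f\in\dd$,
\[
\sum_j\|W_j^{1/2}(f(r_j)-f(\zeta_j))\|^2\le8\|f\|^2,\qquad\sum_j\|W_j^{1/2}(f(r_{j+1})-f(r_j))\|^2\le32\|f\|^2,
\]
\item[(ii)] for every finite sum $q=\sum_i\alpha_i\kappa_i$ and every $j\ge0$, with absolute constants,
\[
\|q\|_2^2\lesssim\sum_it_i|\alpha_i|^2,\qquad t_j\|\partial_jq\|_2^2\lesssim\sum_i2^{-|i-j|}|\alpha_i|^2 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $z\in\{r_j,r_{j+1}\}$, then $|z-\zeta_j|\le2t_j$ and $1-|z|\ge t_j/2$. By \eqref{point},
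\[
\|W_j^{1/2}(f(z)-f(\zeta_j))\|^2\le8t_j\|W_j^{1/2}\partial_jf\|_2^2 .
\]
Both estimates follow by summation.

(ii) Since $1-r_ir_l\ge\max(t_i,t_l)$, for finitely many scalars $a_i$ we have
\[
\Big\|\sum_i\frac{a_i}{1-r_iz}\Big\|_2^2\le\sum_{i,l}2^{-|i-l|/2}\frac{|a_i|}{\sqrt{t_i}}\frac{|a_l|}{\sqrt{t_l}}\lesssim\sum_i\frac{|a_i|^2}{t_i} .
\]
Taking $a_i=\alpha_it_i$ gives the first estimate. Next, $\partial_j\kappa_i=r_i\kappa_i(\zeta_j)/(1-r_iz)$, and \eqref{kappa} yields $|\kappa_i(\zeta_j)|\lesssim t_i/\max(t_i,t_j)$. Taking $a_i=\alpha_ir_i\kappa_i(\zeta_j)$ gives the second estimate, because $t_it_j/\max(t_i,t_j)^2=2^{-|i-j|}$.
\end{proof}

The next two propositions show that evaluation at the point $1$ is controlled by a pair of vectors of $\dd$, but not by any single vector.

\begin{prop}\label{pair}
There are $f_1,f_2\in\dd$ such that $|p(1)|\lesssim\|pf_1\|+\|pf_2\|$ for all $p$.
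\end{prop}
\begin{proof}
By \eqref{harnack}, $t_i+\sum_j2^{-|i-j|}(W_j)_{\nu\nu}\lesssim(W_i)_{\nu\nu}$. Hence Lemma \ref{est}(ii) gives $\|\sum_i\alpha_i\kappa_ie_\nu\|^2\lesssim\sum_i(W_i)_{\nu\nu}|\alpha_i|^2$ for finite sums. With $\alpha_{\nu,i}$ as in Lemma \ref{disc}(ii), the series
\[
f_\nu=\sum_{i\ge0}\alpha_{\nu,i}\kappa_ie_\nu,\quad\nu=1,2,
\]
therefore converge in $\dd$, and so pointwise in $\D$. All the numbers $\kappa_i(r_j)$ are positive, and $\kappa_i(r_j)\ge t_i/(t_i+t_j)\ge\frac12$ for $i\le j$. By Lemma \ref{disc}(ii), the numbers $c_j=\sum_\nu\|W_j^{1/2}f_\nu(r_j)\|^2$ satisfy $\sum_j1/c_j<\infty$.

Let $F=(f_1,f_2)\in\dd\oplus\dd$. Choose $N$ so large that $\eta=(32\sum_{j\ge N}1/c_j)^{1/2}$ satisfies $\eta\|F\|\le\frac12$. Given $p$, put $s=\sup_{j\ge N}|p(r_j)|$. We have
\[
\big(p(r_{j+1})-p(r_j)\big)f_\nu(r_j)=\big((pf_\nu)(r_{j+1})-(pf_\nu)(r_j)\big)-p(r_{j+1})\big(f_\nu(r_{j+1})-f_\nu(r_j)\big).
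\]
Applying $W_j^{1/2}$ and using Lemma \ref{est}(i) for $pf_\nu$ and for $f_\nu$, we obtain
\[
\Big(\sum_{j\ge N}c_j|p(r_{j+1})-p(r_j)|^2\Big)^{1/2}\le\sqrt{32}\,\big(\|pF\|+s\|F\|\big).
\]
By the Cauchy--Schwarz inequality,
\[
s\le|p(r_N)|+\sum_{j\ge N}|p(r_{j+1})-p(r_j)|\le|p(r_N)|+\eta\|pF\|+\tfrac12s .
\]
Since $f_1(r_N)\ne0$, \eqref{point} gives $|p(r_N)|\lesssim\|pf_1\|$. Hence $|p(1)|\le s\lesssim\|pF\|$.
\end{proof}

\begin{prop}\label{single}
For every $f\in\dd$ there are functions $q_n$, $n\ge1$, such that $q_n$ is a finite convex combination of the functions $\kappa_i$ with $i\ge n$, and $q_nf\to0$ weakly in $\dd$.
\end{prop}
\begin{proof}
Put $a_i=\|W_i^{1/2}f(r_i)\|$, $\beta_i=(1+a_i^2)^{-1}$ and $K=\sqrt{32}\,\|f\|$. By Lemmas \ref{est}(i) and \ref{disc}(i), $\sum_i\beta_i=\infty$. We pass from $f(r_i)$ to $f(r_j)$ in $|i-j|$ consecutive steps, and then to $f(\zeta_j)$. Lemma \ref{est}(i) and \eqref{harnack} give
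\[
\|W_j^{1/2}f(\zeta_j)\|\le(3/2)^{|i-j|/2}\big(a_i+(|i-j|+1)K\big).
\]
Hence, with a constant depending only on $K$,
\begin{equation}\label{smooth}
\sum_j2^{-|i-j|}\|W_j^{1/2}f(\zeta_j)\|^2\lesssim1/\beta_i,\quad i\ge0 .
\end{equation}
For each $n$ choose $n'\ge n$ with $b_n=\sum_{i=n}^{n'}\beta_i\ge1$, and set $q_n=b_n^{-1}\sum_{i=n}^{n'}\beta_i\kappa_i$. We have $|q_n|\le1$ on $\overline\D$ and $\partial_j(q_nf)=q_n\partial_jf+(\partial_jq_n)f(\zeta_j)$. By Lemma \ref{est}(ii) and \eqref{smooth},
\[
\|q_nf\|^2\le2\|f\|^2+2\sum_jt_j\|\partial_jq_n\|_2^2\,\|W_j^{1/2}f(\zeta_j)\|^2\lesssim\|f\|^2+\sum_{i=n}^{n'}\frac{\beta_i^2}{b_n^2}\cdot\frac1{\beta_i}\le\|f\|^2+1 .
\]
Thus $(q_nf)$ is bounded in $\dd$. It tends to $0$ pointwise in $\D$ by \eqref{kappa}, and therefore weakly.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
For every $\varepsilon>0$ there is an analytic $2$-isometry $M$, with $\dim\ker M^*=2$ and $\tr(M^*M-I)<\varepsilon$, which has the following property. If $U$ is any unitary operator having $1$ as an eigenvalue, then the $2$-isometry $T=U\oplus M$ is not reflexive. In particular, $I_\C\oplus M$ is not reflexive.
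\end{thm}
\begin{proof}
Take $M$ from Lemma \ref{shift}, with $30\|W_0\|^{1/2}<\varepsilon$. Let $\Pi$ be the orthogonal projection onto $\ker(U-I)$. We show that $\Pi\oplus0$ belongs to $\Alg\Lat T$ but not to $\ww(T)$.

Let $x=u\oplus f$, and let $q_n$ be given for $f$ by Proposition \ref{single}. Each $q_n$ is analytic in a neighbourhood of $\overline\D$, which contains the spectrum of $T$. So $q_n(T)$ is a norm limit of polynomials in $T$, and $q_n(U)u\oplus q_nf\in[x]$. By \eqref{kappa} and $q_n(1)=1$, the functions $q_n$ tend boundedly and pointwise on $\T$ to the characteristic function of $\{1\}$. Thus $q_n(U)u\to\Pi u$, while $q_nf\to0$ weakly. Since $[x]$ is weakly closed, $\Pi u\oplus0\in[x]$. Hence $\Pi\oplus0\in\Alg\Lat T$.

Suppose that $\Pi\oplus0\in\ww(T)$. Let $u\in\ker(U-I)$ be a unit vector, and let $f_1,f_2$ be as in Proposition \ref{pair}. Approximating $\Pi\oplus0$ on the three vectors $u\oplus0$, $0\oplus f_1$ and $0\oplus f_2$, we find polynomials $p_n$ such that $p_n(1)\to1$, $\|p_nf_1\|\to0$ and $\|p_nf_2\|\to0$. This contradicts Proposition \ref{pair}.
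\end{proof}

\begin{rem}
Let $T=I_\C\oplus M$. In the polar decomposition $T=V|T|$ the factor $V$ is an isometry, and $0\le|T|-I\le\frac12(T^*T-I)$. So the trace norm of $T-V$ is less than $\varepsilon/2$, and $V$ is reflexive by \cite{ded}. The operators $M$ and $T\oplus T$ are reflexive by Theorems \ref{approx} and \ref{positive}, and the Cauchy dual of $T$ is reflexive by \cite{pp}. By Lemma \ref{elref}, $M$ is not elementary. Thus the factorization of functionals proved for subnormal operators in \cite{ot} also fails for $2$-isometries.
\end{rem}

\begin{rem}
By Theorem \ref{positive}, the cokernel in Theorem \ref{main} cannot be smaller, $T^*T-I$ cannot have finite rank, and the unitary part must have a singular summand. Replacing $M$ by $\lambda M$, where $\lambda\in\T$, we see that every unitary operator with an eigenvalue is the unitary part of a non-reflexive $2$-isometry. We do not know whether the same is true of every singular continuous unitary operator.
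\end{rem}

\end{document}
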